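# The screening effect by a half-period shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Stein's theorem on the asymptotic screening effect in kriging. Shifting the frequency variable by half a period almost preserves the covariance between the local prediction error and the observations. It also almost reverses the sign of that covariance, so the covariance tends to zero. A variant of the argument proves screening for every nondifferentiable process satisfying Stein's spectral condition, in every dimension. This contains both theorems of Stein's paper.

## 1. Setting and results

Let $Z$ be a real, mean zero, stationary Gaussian process on $\mathbb R^d$ with spectral density $f$ and covariance $K(x)=\int e^{i\omega\cdot x}f(\omega)\,d\omega$. Let $\sigma(S)^2$ be the mean squared error of the best linear predictor of $Z(0)$ from the values of $Z$ on $S$.

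Fix distinct nonzero points $x_1,\dots,x_n$, distinct points $y_1,\dots,y_m$, and $y_0\ne0$, where $n,m\ge1$. Put $x_0=0$. The near and far observation sites are
$$
N_\varepsilon=\{\varepsilon x_1,\dots,\varepsilon x_n\},\qquad
F_\varepsilon=\{y_0+\varepsilon y_1,\dots,y_0+\varepsilon y_m\}.
$$
We say that *screening holds* if
$$
\lim_{\varepsilon\downarrow0}\frac{\sigma(N_\varepsilon\cup F_\varepsilon)^2}{\sigma(N_\varepsilon)^2}=1 .
$$
Throughout, we assume that $f$ is positive outside a bounded set and that
$$
\lim_{|\omega|\to\infty}\frac{f(\omega+h)}{f(\omega)}=1\qquad\text{for every }h\in\mathbb R^d. \tag{S}
$$
This is Stein's spectral condition. He states it locally uniformly in $h$, but we do not need the uniformity.

### Previous results

The main theorem of Stein [1] is the following.

**Theorem 1 (Stein).** *Let $d=1$. Assume (S), and that for some $\alpha\in(0,2)$ and $C_1,C_2>0$,*
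$$
C_1(1+|\omega|)^{-\alpha-1}\le f(\omega)\le C_2(1+|\omega|)^{-\alpha-1}\qquad(\omega\in\mathbb R). \tag{1}
$$
*Then screening holds.*

Stein's proof has four parts:

- a prediction-error estimate quoted from work of Xiao;
- a low-frequency estimate, obtained by comparison with a renormalized predictor;
- integration by parts on each period of $e^{i\omega y_0}$, followed by summation over the periods;
- a bound on the angle between the near and far observations, obtained by passing to a Matérn model and expanding its Bessel-function covariance.

By a separate argument, Theorem 2 of [1] proves screening under (S) for processes on $\mathbb R^2$ that are not mean square differentiable in any direction, in the case $n=1$, $m=2$, $y_2=0$.

Lattice observations were treated earlier in [2], and later work on screening includes [3, 4, 5]. I know of no proof of the two theorems simpler than the originals. I could not search the literature, and references other than [1] are from memory. No result from any of these references is used below.

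### What is new

Section 3 proves Theorem 1 at full strength in three short steps. The cancellation comes from a single change of variable. The proof needs no quoted prediction estimate, summation over periods, angle bound or special function.

Section 4, which is independent of Section 3, proves a stronger statement.

**Theorem 2.** *Let $d,n,m\ge1$ be arbitrary. Assume (S), and that $Z$ is not mean square differentiable in any direction, that is,*
$$
\int(\omega\cdot x)^2f(\omega)\,d\omega=\infty\qquad\text{for all }x\in\mathbb R^d\setminus\{0\}. \tag{2}
$$
*Then screening holds.*

This replaces (1) in Stein's first theorem by nondifferentiability alone, and removes the restrictions on the numbers of sites from his second.

**Credit for ideas.** The spectral formulation is Stein's, as is the insight that the prediction error must live at high frequencies, where $e^{i\omega\cdot y_0}$ oscillates against a slowly changing $f$. The half-period shift is the classical device for proving the Riemann–Lebesgue lemma. Step 1 of Section 3 is a crude form of Ingham's inequality. The polynomial limits of exponential sums in Section 4 are familiar from de Boor and Ron's work on interpolation.

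## 2. Reduction to one inner product

Work in the complex Hilbert space $L^2(f)$, with inner product $\langle g,h\rangle=\int g\bar h f\,d\omega$ and norm $\|\cdot\|$. Put $e_s(\omega)=e^{i\omega\cdot s}$, and let $H(S)$ be the span of $\{e_s:s\in S\}$. Since $\langle e_s,e_t\rangle=K(s-t)$ is real and equals the covariance of $Z(s)$ and $Z(t)$, the number $\sigma(S)$ is the distance from $e_0=1$ to $H(S)$.

We drop the subscript $\varepsilon$. Limits are taken as $\varepsilon\downarrow0$ unless stated otherwise, and constants do not depend on $\varepsilon$. For small $\varepsilon$, the origin and the $n+m$ observation sites are distinct. Their exponentials are then linearly independent in $L^2(f)$, because $f>0$ on an open set.

Let $\eta$ be $1$ minus its orthogonal projection onto $H(N)$, so that $\|\eta\|=\sigma(N)>0$. Define
$$
u=\eta/\|\eta\|,\qquad v=\text{the orthogonal projection of $u$ onto }H(N\cup F).
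$$
Write $v=v_N+v_F$ with $v_N\in H(N)$ and $v_F\in H(F)$. Then
$$
u\in H(\{0\}\cup N),\qquad u\perp H(N),\qquad \|v\|\le\|u\|=1 .
$$
Since $1-\eta\in H(N)$, the distance from $\eta$ to $H(N\cup F)$ is $\sigma(N\cup F)$. Hence
$$
\frac{\sigma(N\cup F)^2}{\sigma(N)^2}=\|u-v\|^2=1-\langle v,u\rangle .
$$
**It therefore suffices to prove that $\langle v,u\rangle\to0$.**

## 3. Proof of Theorem 1

**Step 1. The coefficients of $u$ and $v$ are $O(\varepsilon^{-\alpha/2})$.**

Let $g=\sum_s b_se_s$ be $u$ or $v$. There are at most $n+m+1$ sites $s$, and their mutual distances are at least a constant times $\varepsilon$. Expanding the square and using $\bigl|\int_0^Le^{i\omega(s-t)}d\omega\bigr|\le2/|s-t|$ for $s\ne t$ gives
$$
\int_0^L|g|^2\,d\omega\ge(L-A/\varepsilon)\sum_s|b_s|^2
$$
for some constant $A>0$ and all $L>0$. Take $L=2A/\varepsilon$. By (1), $f\ge c\,\varepsilon^{\alpha+1}$ on $[0,L]$ for some $c>0$. Thus $1\ge\|g\|^2\ge cA\,\varepsilon^{\alpha}\sum_s|b_s|^2$.

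**Step 2. $u\to0$ uniformly on bounded sets.**

By (1) and scaling,
$$
0\le K(0)-K(x)\le C_2\int(1-\cos\omega x)\,|\omega|^{-\alpha-1}d\omega=C|x|^\alpha,
$$
where $C<\infty$ because $0<\alpha<2$. Write $u=\sum_{j=0}^nb_je_{\varepsilon x_j}$. By Step 1,
$$
0=\langle u,e_{\varepsilon x_1}\rangle=\sum_{j=0}^n b_jK(\varepsilon x_j-\varepsilon x_1)=K(0)\,u(0)+O(\varepsilon^{\alpha/2}).
$$
So $u(0)\to0$. Step 1 also gives $\sup_\omega|u'(\omega)|=O(\varepsilon^{1-\alpha/2})\to0$, and the claim follows.

**Step 3. Shift by half a period.**

Put
$$
a=\pi/y_0,\qquad Tg(\omega)=g(\omega+a),\qquad \rho(\omega)=f(\omega-a)/f(\omega).
$$
A change of variable gives $\langle Tg,Th\rangle=\langle g,\rho h\rangle$. By (1), $\rho$ is bounded, so $\|Tv\|=O(1)$. We evaluate $\langle Tv,Tu\rangle$ in two ways.

*The shift almost preserves the inner product.* For every $R$,
$$
\|(\rho-1)u\|^2\le\|\rho-1\|^2\sup_{|\omega|\le R}|u(\omega)|^2+\sup_{|\omega|>R}|\rho(\omega)-1|^2 .
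$$
The second term is small for large $R$, by (S). For fixed $R$ the first tends to $0$, by Step 2. Hence $\|\rho u-u\|\to0$, and
$$
\langle Tv,Tu\rangle=\langle v,\rho u\rangle=\langle v,u\rangle+o(1). \tag{3}
$$

*The shift almost reverses its sign.* We have $Te_s=e^{ias}e_s$. The factor $e^{ias}$ is $1+O(\varepsilon)$ for $s\in\{0\}\cup N$, and $-1+O(\varepsilon)$ for $s\in F$. By Step 1, both $\|Tu-u\|$ and $\|Tv-(v_N-v_F)\|$ are therefore $O(\varepsilon^{1-\alpha/2})=o(1)$. Since $\|Tv\|=O(1)$ and $v_N\perp u$,
$$
\langle Tv,Tu\rangle=\langle v_N-v_F,u\rangle+o(1)=-\langle v,u\rangle+o(1). \tag{4}
$$

Comparing (3) and (4) gives $\langle v,u\rangle\to0$. ∎

## 4. Proof of Theorem 2

We follow the same three steps. Without (1), Taylor's formula replaces the coefficient bound, and a finite combination of shifts replaces the single shift.

**Step 1. $u$ and $v$ are bounded on bounded sets, uniformly in small $\varepsilon$.**

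Let $D=\max(n,m)$, and fix a norm $|\cdot|_*$ on the polynomials of degree at most $D$. Let $g$ be $u$ or $v$, and write
$$
g=\sum_{j=0}^nb_je_{\varepsilon x_j}+e_{y_0}\sum_{j=1}^mb_j'e_{\varepsilon y_j}.
$$
Let $p$ and $q$ be the Taylor polynomials of order $D$, at $\omega=0$, of the two sums.

For a multi-index $\gamma$ with $|\gamma|\le D$, the coefficient of $\omega^\gamma$ in $p$ is $(i\varepsilon)^{|\gamma|}\sum_jb_jx_j^\gamma/\gamma!$. Each $b_j$ is a fixed linear combination of these moments $\sum_kb_kx_k^\gamma$, because some polynomial of degree at most $D$ equals $1$ at $x_j$ and $0$ at the other $x_k$. Hence $\sum_j|b_j|=O(\varepsilon^{-D}|p|_*)$.

On bounded sets, the Taylor remainder is therefore $O(\varepsilon^{D+1}\sum_j|b_j|)=O(\varepsilon|p|_*)$. The same reasoning applies to the second sum. Thus, uniformly on each bounded set,
$$
g=p+e_{y_0}q+O\bigl(\varepsilon(|p|_*+|q|_*)\bigr). \tag{5}
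$$

Fix a ball $B$ on which $f>0$. Since $e_{y_0}$ is not a rational function, $(p,q)\mapsto\|\mathbf 1_B(p+e_{y_0}q)\|$ is a norm on a fixed finite-dimensional space. By equivalence of norms and (5), there are $c,C>0$ with
$$
1\ge\|\mathbf 1_Bg\|\ge(c-C\varepsilon)(|p|_*+|q|_*).
$$
So $p$ and $q$ stay bounded, and (5) proves the claim.

**Step 2. $u\to0$ uniformly on bounded sets.**

For $g=u$ we have $q=0$. By Step 1, every sequence $\varepsilon\downarrow0$ has a subsequence along which $u$ converges, uniformly on bounded sets, to a polynomial $p_0$. It suffices to show that $p_0=0$.

By Fatou's lemma, $p_0\in L^2(f)$. Moreover $u\to p_0$ weakly, since $\|u\|=1$ and functions of bounded support are dense in $L^2(f)$.

By (S) and the integrability of $f$, the polynomials in $L^2(f)$ are closed under translation, and hence under taking finite differences. If $p_0$ were nonconstant, suitable repeated differences would give a polynomial of degree exactly one in $L^2(f)$. The real or imaginary part of its linear term would then contradict (2). So $p_0$ is constant.

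Finally, $e_{\varepsilon x_1}\to1$ in norm by dominated convergence. Hence $0=\langle u,e_{\varepsilon x_1}\rangle\to p_0K(0)$, and $p_0=0$.

**Step 3. Combine shifts.**

Put $a=\pi y_0/|y_0|^2$ and $z_s=e^{ia\cdot s}$. Then $z_s\to1$ for $s\in\{0\}\cup N$, and $z_s\to-1$ for $s\in F$. With $J=m(n+1)$, define
$$
Q(z)=\prod_{t\in F}(z-z_t),\qquad
P(z)=1-\prod_{s\in\{0\}\cup N}\Bigl(1-\frac{Q(z)}{Q(z_s)}\Bigr)=\sum_{k=0}^{J}\lambda_kz^k .
$$
The denominators tend to $2^m$, so $\lambda_k=O(1)$. Also $P(z_s)=1$ for $s\in\{0\}\cup N$, and $P(z_s)=0$ for $s\in F$. Applying this to each exponential in $u$ and $v$ gives
$$
\sum_k\lambda_k\,\overline{u(\omega-ka)}=\overline{u(\omega)},\qquad
\sum_k\lambda_k\,v(\omega+ka)=v_N(\omega).
$$
Insert the first identity in $\langle v,u\rangle$ and change variables. Insert the second in $\langle v_N,u\rangle=0$. Subtracting, we get
$$
\langle v,u\rangle=\sum_{k=0}^J\lambda_k\int v(\omega+ka)\,\overline{u(\omega)}\,\bigl[f(\omega+ka)-f(\omega)\bigr]\,d\omega . \tag{6}
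$$

Given $\delta>0$, use (S) to choose $R$ such that
$$
|f(\omega+ka)-f(\omega)|\le\delta\sqrt{f(\omega+ka)f(\omega)}\qquad(|\omega|>R,\ 0\le k\le J).
$$
In each integral in (6), the region $|\omega|>R$ contributes at most $\delta\|v\|\|u\|\le\delta$ in modulus, by Cauchy–Schwarz. The region $|\omega|\le R$ contributes at most
$$
2K(0)\sup_{|\omega|\le R}|v(\omega+ka)\,u(\omega)|,
$$
which tends to $0$ by Steps 1 and 2. Since $\delta$ is arbitrary, $\langle v,u\rangle\to0$. ∎

## 5. Ordinary kriging

Stein also shows that his theorems hold for ordinary kriging, in which the prediction weights must sum to one. For both theorems above, this follows from $u(0)\to0$.

Write $\sigma_{\rm ok}(S)^2$ for the mean squared error of ordinary kriging. The function $\eta-\eta(0)e_{\varepsilon x_1}$ vanishes at $\omega=0$, so it represents the error of a predictor on $N$ whose weights sum to one. Its norm is at most $\sigma(N)\bigl(1+|u(0)|\sqrt{K(0)}\bigr)$. Therefore
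$$
\sigma(N\cup F)\le\sigma_{\rm ok}(N\cup F)\le\sigma_{\rm ok}(N)\le(1+o(1))\,\sigma(N).
$$
The ratio of the two outer terms tends to $1$, so $\sigma_{\rm ok}(N\cup F)/\sigma_{\rm ok}(N)\to1$.

All results here concern finite far sets, as Stein's theorems do. No claim is made about Conjecture 1 of [1], in which the far set is the whole exterior of a ball.

## References

1. M. L. Stein, When does the screening effect hold? *Ann. Statist.* 39 (2011), 2795–2819.
2. M. L. Stein, The screening effect in kriging. *Ann. Statist.* 30 (2002), 298–323.
3. M. L. Stein, When does the screening effect not hold? *Spatial Statistics* 11 (2015).
4. E. Porcu, V. Zastavnyi, M. Bevilacqua and X. Emery, Stein hypothesis and screening effect for covariances with compact support. *Electron. J. Statist.* 14 (2020).
5. J. Y. Bao, F. Ye and Y. Yang, Screening effect in isotropic Gaussian processes. *Acta Math. Sinica (English Series)* 36 (2020).
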